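\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The random displacement model]{Sharp low energy results\\ for the random displacement model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip
{\sl Baker, Loss and Stolz showed that the displacement model in dimension $d\ge2$ has an essentially unique periodic configuration of minimal energy if the single site potential is non-degenerate and supported in $[-r,r]^d$ with $r<1/4$. They expected this for all $r<1/2$. We show that for $d=2$ the value $1/4$ is the exact threshold: for every $r\in[1/4,1/2)$ there is a smooth non-degenerate potential with infinitely many periodic minimizers. On the other hand, uniqueness holds for all $d\ge2$ and $r<1/2$ if the support lies in the open cube. We also obtain Lifshits tails with the optimal exponent $d/2$, for $d\ge3$ without any additional condition on the support, and the exact asymptotics of the $1/\log^2$-singularity for $d=1$.}

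\section{Introduction}

The displacement model is the family of Schr\"odinger operators
\begin{equation}\label{eq:model}
H_\omega=-\Delta+\sum_{i\in\Z^d}q(x-i-\omega_i)
\end{equation}
in $L^2(\R^d)$. As in \cite{BLS2}, the potential $q$ is real, bounded, even in each variable and supported in $[-r,r]^d$, where $0<r<1/2$. The displacements $\omega_i$ lie in $[-d_{max},d_{max}]^d$ with $d_{max}=1/2-r$. Thus each term of the sum stays in its own unit cell.

The dependence on $\omega$ is not monotone, and finding the configurations of lowest energy is the first difficulty of the model. A periodic minimizer $\omega^{min}$ was identified in \cite{BLS1}. Apart from a degenerate class of potentials, for which all configurations have the same energy, it was shown in \cite[Theorem~2.3]{BLS2} that every periodic minimizer is a translate of $\omega^{min}$, provided that $d\ge2$ and $r<1/4$. Both there and in the survey \cite[Section~4]{KLNS2} the restriction on $r$ is expected to be unnecessary.

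Our main result is that it is necessary. For $d=2$ uniqueness can fail for every $r\ge1/4$, even with smooth $q$. The support of our examples touches the boundary of the square $[-r,r]^2$ in four points. Some contact is unavoidable, since we also prove uniqueness for all $r<1/2$ and $d\ge2$ whenever the contact set has zero $(d-2)$-dimensional measure. Section~\ref{sec2} contains the statements and Section~\ref{sec3} the proofs.

In Section~\ref{sec4} the displacements are random and we study the integrated density of states (IDS). Klopp and Nakamura \cite{KN} used the uniqueness theorem of \cite{BLS2} to derive a Lifshits tail bound with exponent $1/2$ for $d\ge2$ and finitely supported distributions. Klopp, Loss, Nakamura and Stolz \cite{KLNS1} extended it to general distributions, for smooth $q$ and $r<1/4$, on their way to proving localization. The exponent expected in \cite{KN} is $d/2$, and we prove this. For $d=1$ and symmetric Bernoulli displacements, \cite[Theorem~4.1]{BLS2} bounds the IDS from below by $C/\log^2(E-E_0)$; see \cite{NS} for a discrete analogue. We replace this bound by an asymptotic formula. Section~\ref{sec5} lists the cases which we leave open.

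\section{Periodic minimizers and the support of the potential}\label{sec2}

Let $\Lambda_0=(-\frac12,\frac12)^d$ and $\Lambda_i=i+\Lambda_0$. For $a\in[-d_{max},d_{max}]^d$ let $E_0(a)$ be the lowest Neumann eigenvalue of $-\Delta+q(\cdot-a)$ on $\Lambda_0$ and $\psi_a$ its normalized positive eigenfunction, which is $C^1$ and strictly positive on $\overline{\Lambda_0}$. Put $\cC=\{\pm d_{max}\}^d$, $K_a=a+[-r,r]^d$ and
\[
E_0=\inf_\omega\min\sigma(H_\omega),\qquad
\omega_i^{min}=d_{max}\big((-1)^{i_1},\dots,(-1)^{i_d}\big).
\]
We call $\omega$ a \emph{minimizer} if $\min\sigma(H_\omega)=E_0$. We use the following known facts.

\begin{proposition}[{\cite[Theorems 1.1, 1.3]{BLS1}, \cite[Lemma 3.1]{BLS2}}]\label{prop:known}
The configuration $\omega^{min}$ is a minimizer, and $E_0(a)=E_0$ for $a\in\cC$. One of the following holds:
\begin{itemize}
\item[(i)] $E_0(a)>E_0$ for all $a\notin\cC$;
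\item[(ii)] $E_0(a)=0$ for all $a$, and $\psi_a$ is constant outside $K_a$.
\end{itemize}
In case (i), a periodic minimizer has $\omega_i\in\cC$ for all $i$, and the Neumann ground state of any of its period cells restricts to a multiple of $\psi_{\omega_i}(\cdot-i)$ on each $\Lambda_i$ in that cell.
\end{proposition}

In case (ii) every configuration is a minimizer \cite{BLS2}, so uniqueness is only a question in case (i). Define the \emph{contact set}
\[
Z(q)=\supp q\cap\partial[-r,r]^d .
\]

\begin{theorem}\label{thm:counter}
Let $d=2$ and $1/4\le r<1/2$. There is $q\in C^\infty(\R^2)$, even in each variable, supported in $[-r,r]^2$ and satisfying alternative (i), such that
\begin{equation}\label{eq:brick}
\omega^\tau_i=d_{max}\big((-1)^{i_1},\ \tau_{\lfloor i_1/2\rfloor}(-1)^{i_2}\big)
\end{equation}
is a minimizer for every periodic sequence $\tau\in\{\pm1\}^{\Z}$. The set $Z(q)$ consists of four points.
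\end{theorem}

The configuration \eqref{eq:brick} arises from $\omega^{min}$ by sliding some of its columns of clusters vertically by one unit. In particular, there are infinitely many periodic minimizers modulo translations.

\begin{theorem}\label{thm:unique}
Let $d\ge2$ and $r<1/2$, and assume alternative (i). If the Hausdorff measure $\mathcal H^{d-2}(Z(q))$ is zero, then every periodic minimizer is a translate of $\omega^{min}$.
\end{theorem}

For $d=2$ the hypothesis says that $\supp q\subset(-r,r)^2$. For $d\ge3$ it also covers all potentials supported in the closed ball of radius $r$.

\section{Proof of Theorems \ref{thm:counter} and \ref{thm:unique}}\label{sec3}

\subsection{Matching of neighboring cells}
In this subsection we assume alternative (i). Let $G$ be the group of sign changes of the coordinates, and let $R_k\in G$ change the sign of $x_k$ only. Then $\psi_{Ra}=\psi_a\circ R$ for $R\in G$. Let $F_k=\overline{\Lambda_0}\cap\{x_k=\frac12\}$.

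Suppose that $\Lambda_0$ and its neighbor across $F_k$ carry the displacements $a,a'\in\cC$, and define $R\in G$ by $Ra=R_ka'$. The two ground states are proportional on the common face if and only if
\begin{equation}\label{eq:match}
\psi_a=\lambda\,\psi_a\circ R\quad\text{on }F_k\text{, for some }\lambda>0 .
\end{equation}
The case $R=I$ is that of mirror images, and $R=R_k$ means $a'=a$.

\begin{lemma}\label{lem:paste}
Let $d\ge1$, $a\in\cC$ and $1\le k\le d$.

(a) If $R\in G$ changes the sign of $x_k$, then $\psi_a\not\equiv\psi_a\circ R$ on $F_k$.

(b) $\partial_k\psi_a\not\equiv0$ on the slab $\{x\in\Lambda_0:|x_k-a_k|>r\}$.
\end{lemma}

\begin{proof}
By symmetry let $k=1$ and $a_1=-d_{max}$. Write $R(x_1,x')=(-x_1,R'x')$ and $t=d_{max}$. If (a) fails, then
\[
u(x)=\begin{cases}\psi_a(x_1-t,x'),&x_1>-\frac12+t,\\ \psi_a(x_1-t+1,R'x'),&x_1<-\frac12+t,\end{cases}
\]
belongs to $H^1(\Lambda_0)$. The piece which has been moved from the right end to the left end carries no potential. Hence $u$ has Rayleigh quotient $E_0$ for the displacement $(0,a_2,\dots,a_d)\notin\cC$, which contradicts (i).

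If (b) fails, then $\psi_a$ is a positive Neumann eigenfunction on $\Lambda_0\cap\{|x_1-a_1|<r\}$, and is therefore symmetric about $x_1=a_1$ there. As it does not depend on $x_1$ in the slab, it takes the same values on $x_1=\pm\frac12$. This contradicts (a) with $R=R_1$.
\end{proof}

\begin{lemma}\label{lem:match}
Let $d\ge2$ and assume \eqref{eq:match}.

(a) If $\mathcal H^{d-2}(Z(q))=0$ or $r<1/4$, then $R=I$ and $\lambda=1$.

(b) If $d\ge3$, then $\lambda=1$ and $R$ does not change the sign of $x_k$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the complement in $\overline{\Lambda_0}$ of $(a+\supp q)\cup(Ra+\supp q)$. After even reflection across the faces, $u=\psi_a-\lambda\psi_a\circ R$ solves $-\Delta u=E_0u$ near each point of $\Omega$. It is analytic there and has zero Cauchy data on $F_k\cap\Omega$. So $u$ vanishes on every connected set $O\subset\Omega$ which meets $F_k$. If also $RO=O$, then $\psi_a=\lambda^2\psi_a$ on $O$, and thus
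\begin{equation}\label{eq:O}
\lambda=1,\qquad \psi_a=\psi_a\circ R\ \text{ on }O .
\end{equation}

(a) If $\mathcal H^{d-2}(Z(q))=0$, then $\partial\Lambda_0\setminus\Omega$ is a closed $\mathcal H^{d-2}$-null set. Its complement $O$ in the connected $(d-1)$-dimensional Lipschitz manifold $\partial\Lambda_0$ is connected and dense. By \eqref{eq:O}, $\psi_a=\psi_a\circ R$ on all of $\partial\Lambda_0$, and Lemma~\ref{lem:paste}(a) gives $R=I$.

For $r<1/4$ we recall the argument of \cite{BLS2}. If $R\ne I$, then $K_a$ and $K_{Ra}$ are disjoint and \eqref{eq:O} holds on $O=\overline{\Lambda_0}\setminus(K_a\cup K_{Ra})$. The function equal to $\psi_a$ off $K_a$ and to $\psi_a\circ R$ off $K_{Ra}$ is a positive Neumann eigenfunction of $-\Delta$. So it is constant, contradicting Lemma~\ref{lem:paste}(b).

(b) If $R$ fixes $x_k$, integration of \eqref{eq:match} over $F_k$ gives $\lambda=1$. Otherwise it suffices to find a set $O$ as above, since $\lambda=1$ then contradicts Lemma~\ref{lem:paste}(a). Put
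\[
A_j=\{x\in\overline{\Lambda_0}:|x_j-a_j|>r\}.
\]
If $R$ fixes some $x_j$, take $O=A_j$. If $R=-I$, take $O=\bigcup_{i\ne j}A_i\cap(-A_j)$. These pieces are convex, and two of them intersect if they have the same $i$ or the same $j$. For $d\ge3$ their union is therefore connected. It is $R$-invariant and meets every face.
\end{proof}

To prove Theorem~\ref{thm:unique}, let $\omega$ be a periodic minimizer. By Proposition~\ref{prop:known}, applied to large period cells, \eqref{eq:match} holds for every pair of neighbors. By Lemma~\ref{lem:match}(a) all neighbors are mirror images, so $\omega$ is a translate of $\omega^{min}$.

\subsection{An approximate counterexample}
We turn to Theorem~\ref{thm:counter} and fix $r\in[1/4,1/2)$. We center the potential at the origin and use the unit cell
\[
Q=(-r,\bar r)^2,\qquad \bar r=1-r,
\]
with coordinates $(x,y)$. Its horizontal midline is $y=m:=\frac12-r$, and $r\ge1/4$ means that $m\le r$. We want a ground state which near the side $x=\bar r$ is symmetric about the midline but not constant.

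We first achieve this approximately, by a Runge type duality argument as in \cite{Lax}. The error is then removed by a Newton iteration on shrinking domains, in the manner of Kolmogorov, each correction being placed in a new thin vertical wall. The linearized equation is solved through an estimate for its overdetermined adjoint, an idea familiar from gluing constructions such as \cite{Corvino}.

Functions on $Q$ are extended by even reflection across the sides, which makes them $2$-periodic. Smoothness and the norms of $H^j$ and $C^j$ refer to this extension, so Neumann conditions are built in. Integrals are over $Q$ unless indicated. Since $u(x,2m-y)=u(x,y+1)$, the part of $u$ which is odd about the midline is
\[
u^\sharp(x,y)=\tfrac12\big(u(x,y)-u(x,y+1)\big).
\]
We call $u$ \emph{antiperiodic} if $u=u^\sharp$. We call it \emph{symmetric} if it lies in $C_0^\infty((-r,r)^2)$ and is even in $x$ and in $y$. On $(-r,r)^2$ we write $u_1,\dots,u_4$ for
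\[
u(x,y),\quad u(x,-y),\quad u(-x,y),\quad u(-x,-y).
\]
Let $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$ and
\[
D=(-\tfrac r2,\tfrac r2)\times(-r,r),\quad U=Q\cap\{|x|>\tfrac{3r}4\},\quad Q_\xi=Q\cap\{x>\xi\}.
\]
Fix a closed disc $B\subset D\cap\{y>r-m\}$ centered on the $y$-axis, and a symmetric $b\ge0$ with $\int b=1$ and $\supp b\subset B\cup(-B)$.

With $k_1=2\pi$ and $k_2\in2\pi\N$ chosen below, define on $Q$
\[
v^*(x,y)=\sum_{k\in\{k_1,k_2\}}\cos k(y+r)\cdot
\begin{cases}\cosh(kr)\cosh k(\bar r-x),&x\ge0,\\ \cosh(k\bar r)\cosh k(r+x),&x\le0.\end{cases}
\]
This function is continuous, is harmonic for $x\neq0$, satisfies the Neumann conditions, and has $(v^*)^\sharp=0$.

\begin{lemma}\label{lem:basis}
One can choose $k_2>k_1$ so that, for $x>0$, the functions $\alpha_j^*=\partial v_j^*$, $1\le j\le4$, form a basis of $\mathcal E=\operatorname{span}_{\mathbb C}\{e^{\pm k_1z},e^{\pm k_2z}\}$. In particular, their Wronskian is a non-zero constant.
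\end{lemma}

\begin{proof}
Use $\cosh k(x-x_0)\cos k(y\pm r)=\operatorname{Re}\cosh k(z-x_0\pm ir)$. It shows that $\alpha_j^*\in\mathcal E$ and that the coefficient of $e^{kz}$ in $(\alpha_1^*,\dots,\alpha_4^*)$ is a non-zero multiple of $(\beta_k\theta_k,\beta_k,\theta_k,1)$, where
\[
\theta_k=e^{2ikr},\qquad\beta_k=\frac{1+e^{2kr}}{1+e^{2k\bar r}} .
\]
The determinant of these rows for $k=k_1,k_2,-k_1,-k_2$ is
\begin{multline*}
(\beta_{k_1}-\beta_{k_2})(\beta_{-k_1}-\beta_{-k_2})|\theta_{k_1}-\theta_{-k_2}|^2\\
+(\beta_{-k_2}-\beta_{k_1})(\beta_{-k_1}-\beta_{k_2})|\theta_{k_1}-\theta_{k_2}|^2 .
\end{multline*}
We have $0<\beta_k<1<\beta_{-k}$ for $k>0$, and $\beta_k\to0$, $\beta_{-k}\to1$ as $k\to\infty$. Since $\theta_{2\pi}\ne1$, there are arbitrarily large $k_2\in2\pi\N$ with $\theta_{k_2}\ne\theta_{k_1}$. For these the determinant is eventually positive.
\end{proof}

For the rest of this section constants $C$ depend only on $r$, $b$ and $v^*$. Let $0<\epsilon\le1$ and $3r/4\le\xi\le7r/8$. A triple $(\gamma,V,w)$ of smooth real functions is \emph{$\eta$-admissible at $\xi$} if $\gamma-1$ and $V$ are symmetric and supported in $\{|x|<\xi\}$ and in $D$, respectively,
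\begin{equation}\label{eq:w}
Lw:=-\nabla\cdot(\gamma\nabla w)+Vw=0,
\end{equation}
and, with $v=(w-1)/\epsilon$,
\begin{equation}\label{eq:adm}
\|\gamma-1\|_{C^8}+\|V\|_{C^8}+\|w-1\|_{H^8}+\|\nabla(v-v^*)\|_{H^7(U)}\le\eta .
\end{equation}
Its \emph{defect} is $\|v^\sharp\|_{L^2(Q_\xi)}$.

\begin{lemma}\label{lem:start}
For all $\eta,e_0>0$ there are $\epsilon$ and an $\eta$-admissible triple at $3r/4$ with defect at most $e_0$.
\end{lemma}

\begin{proof}
Let $\gamma=1+\nu b$ with $0<\nu\le1$. For symmetric $g$ with $\supp g\subset D$ and $\int g=0$, let $v_g$ denote any solution of $\nabla\cdot(\gamma\nabla v_g)=g$. We claim that $v^*$ lies in the closure of the space of all $v_g$ in $L^2(Q_{r/2})$.

Let $f\in L^2(Q_{r/2})$ be orthogonal to this space, which contains the constants. Extend $f$ by zero and solve $-\nabla\cdot(\gamma\nabla h)=f$ with $h\in H^2$. Then $\int gh=0$ for all $g$ as above. After adding a constant to $h$, this says $h_1+\dots+h_4=0$ in $D$. Thus $\phi(x,y)=h(x,y)+h(-x,y)$ solves $\nabla\cdot(\gamma\nabla\phi)=0$ for $|x|<r/2$ and is odd in $y$ on $D$. The Neumann condition at $y=-r$ gives $\partial_y\phi=0$ at $y=r$. The function $\tilde\phi(x,y)=\phi(x,2r-y)$ is harmonic in $D\cap\{y>r-m\}$, and by unique continuation it agrees there with $\phi$ outside $B$. Equality of the Cauchy data on $\partial B$ yields
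\[
\int_B\gamma|\nabla\phi|^2=\int_B|\nabla\tilde\phi|^2=\int_B|\nabla\phi|^2-\int_B|\nabla(\phi-\tilde\phi)|^2 .
\]
Hence $\phi=\tilde\phi$ in $B$, and $\nabla\tilde\phi=0$ on $B\cap\{b>0\}$. By analyticity $\phi$ is constant outside $\pm B$, and then also inside by uniqueness for the Dirichlet problem. Being odd on $D$, it vanishes.

In particular $h(0,y)=0$. Uniqueness for the mixed problem on $Q\cap\{x<0\}$ gives $h=0$ there, and $\phi=0$ gives $h=0$ for $x<r/2$. By Green's formula $\int fv^*=-\int_{Q_{r/2}}v^*\Delta h=0$, which proves the claim.

So $\vartheta=\|v_g-v^*\|_{L^2(Q_{r/2})}$ can be made arbitrarily small. To control the left part of the cell, consider $o(x,y)=v_g(x,y)-v_g(-x,y)$ on $Q\cap\{0<x<r\}$. It solves $\nabla\cdot(\gamma\nabla o)=0$, with $o=0$ at $x=0$ and $\partial_xo=\partial_xv_g$ at $x=r$. The analogous function $o^*$ formed from $v^*$ solves the analogous problem with $\gamma=1$. The energy estimate, together with interior estimates for $v_g-v^*$ near $x=r$, gives $\|o-o^*\|_{H^1}\le C(\nu+\vartheta)$. Hence $v_g-v^*$ is $O(\nu+\vartheta)$ in $L^2(Q\cap\{|x|>r/2\})$, where it is harmonic, and therefore in $H^8(U)$. We fix first $\nu$ and then $g$ so that $\nu$ and $\vartheta$ are small compared with $\eta$, and $\vartheta<e_0$.

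Finally put $V=\epsilon g+tb$. The implicit function theorem at $(w,t,\epsilon)=(1,0,0)$ gives a solution $(w,t)\in H^8\times\R$ of \eqref{eq:w} with $\int bw=1$. As $\epsilon\to0$ we have $t=O(\epsilon^2)$, and $(w-1)/\epsilon$ converges in $H^8$ to $v_g$ plus a constant. By elliptic regularity $w$ is smooth, so any small $\epsilon$ will do.
\end{proof}

\subsection{The linearized problem}
The map $(u,t)\mapsto(-\Delta u+tb,\int bu)$ is an isomorphism from $H^8\times\R$ to $H^6\times\R$. For $\eta$-admissible triples with small $\eta$ we have $w>1/2$, and the maps
\begin{equation}\label{eq:iso}
(u,t)\mapsto\Big(Lu+tbw,\int bu\Big),\qquad (h,c)\mapsto\Big(Lh+cb,\int bwh\Big)
\end{equation}
are small perturbations of it. So they have uniformly bounded inverses. For symmetric $s$ define $(u_s,t_s)$ by
\[
Lu_s+t_sbw=\nabla\cdot(s\nabla v),\qquad\int bu_s=0 .
\]
Then $u_s$ is the first order change of $v$ when $s$ is added to $\gamma$.

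\begin{lemma}\label{lem:linear}
There are $\eta>0$ and constants $C_l$, $l\ge8$, all independent of $\epsilon$, with the following property. Let $(\gamma,V,w)$ be $\eta$-admissible at $\xi$ with defect $e$, and let $\delta>0$, $\xi+2\delta\le7r/8$. For every $l\ge8$ and $e'>0$ there is a symmetric $s$, supported in $\{\xi<|x|<\xi+2\delta\}$, with
\[
\|s\|_{C^l}\le C_l\,\delta^{-l-11}e,\qquad\|(v+u_s)^\sharp\|_{L^2(Q_{\xi+2\delta})}\le e' .
\]
\end{lemma}

\begin{proof}
Constants $C$ without subscript will not depend on $l$.

\emph{Step 1: duality.} Let $W=(\xi,\xi+2\delta)\times(-r,r)$ and $\xi'=\xi+\delta$. We take $s=\varphi_1+\dots+\varphi_4$ with $\varphi\in C_0^\infty(W)$. For antiperiodic $f\in C_0^\infty(Q_{\xi+2\delta})$ put
\[
\Pi=\sup\Big\{\Big|\int fu_s\Big|:\ \|\varphi\|_{C^l}\le1\Big\}.
\]
Note that $\int fu_s=\int fu_s^\sharp$. By the Hahn--Banach separation theorem it suffices to prove, for all such $f$,
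\begin{equation}\label{eq:dual}
\Big|\int fv^\sharp\Big|\le C_l\,\delta^{-l-11}e\,\Pi .
\end{equation}
Solve $Lh+cb=f$, $\int bwh=0$. Then
\begin{equation}\label{eq:P}
\int fu_s=\int h\,\nabla\cdot(s\nabla v)=-\int_W\varphi P,\qquad P=\sum_{j=1}^4\nabla v_j\cdot\nabla h_j .
\end{equation}

Let $h^0$ be the antiperiodic solution of $-\Delta h^0=f$, let $\zeta^0=\partial h^0$, and let $M$ be the supremum of $|\zeta^0|$ on the strip $-r\le x\le\xi'$. In this strip $\zeta^0$ is holomorphic. By reflection at $x=-r$ and the maximum principle, $M$ is attained on $x=\xi'$. Since $h^0$ vanishes at $y=m$, also $|h^0|\le CM$ in the strip. Let $\chi(x)$ be a standard cutoff on $Q$, equal to $0$ for $x\le\xi+\delta/2$ and to $1$ for $x\ge\xi'$. As $v^\sharp$ is harmonic in $Q_\xi$, interior estimates give
\[
\Big|\int fv^\sharp\Big|=\Big|\int h^0\Delta(\chi v^\sharp)\Big|\le C\delta^{-2}eM .
\]
With $p=l+9$, it therefore remains to show
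\begin{equation}\label{eq:goal}
M\le C_l\,\delta^{-p}\,\Pi .
\end{equation}

\emph{Step 2: comparison of $h$ and $h^0$.} Since $\gamma=1$ on $\supp f$,
\[
-\Delta(h-h^0)=\gamma^{-1}(\nabla\gamma\cdot\nabla h-Vh-cb),
\]
and the right side is supported in $|x|\le\xi$. Integrating the equation for $h$ gives $c=-\int Vh$. Also $h$ has a zero in $D$, because $\int bwh=0$. So the right side is bounded by $C\eta(M+\|\nabla(h-h^0)\|_\infty)$. Using $\|\nabla u\|_\infty\le C\|\Delta u\|_\infty$ for periodic $u$, we get for small $\eta$
\begin{equation}\label{eq:scatter}
\|\nabla(h-h^0)\|_\infty\le C\eta M .
\end{equation}

\emph{Step 3: $P$ controls $\partial h$ up to four parameters.} In $W$ the functions $\alpha_j=\partial v_j$ and $\zeta_j=\partial h_j$ are holomorphic, and
\[
P=2\sum_j(\alpha_j\overline{\zeta_j}+\overline{\alpha_j}\zeta_j).
\]
By \eqref{eq:adm}, $\|\alpha_j-\alpha_j^*\|_{C^4(W)}\le C\eta$. By Lemma~\ref{lem:basis} the Wronskian of the $\alpha_j$ is bounded away from zero. So they span the kernel of a monic fourth order operator $\cL$ in $\partial$ with bounded holomorphic coefficients. As $\partial\overline{\zeta_j}=\partial\overline{\alpha_j}=0$,
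\[
\bar\partial^{\,n}\cL P=2\sum_j\overline{\partial^n\alpha_j}\;\cL\zeta_j,\qquad n=0,1,2,3 .
\]
Inverting the Wronskian matrix gives $\cL\zeta_1=\mathcal DP$. Here $\mathcal D$ is a differential operator of order at most seven, whose coefficients are products of bounded holomorphic and antiholomorphic functions.

Let $\varrho=\varrho(z)\le\delta$ be the distance from $z\in W$ to $\partial W$. The holomorphic function $\cL\zeta_1$ equals, at $z$, its average against a radial bump of radius $\varrho/2$. Move $\mathcal D$ onto the bump. By Cauchy's estimates for the coefficients, the resulting test function has $C^l$-norm at most $C_l\varrho^{-2-7-l}$. Hence \eqref{eq:P} gives
\[
|\cL\zeta_1(z)|\le C_l\,\Pi\,\varrho(z)^{-p}.
\]
Choose $c_j\in\mathbb C$ so that $\zeta_1-\sum c_j\alpha_j$ and its first three derivatives vanish at the center $\xi'$ of $W$. On the segment from $\xi'$ to $z$ we have $\varrho\ge\varrho(z)$, so Gronwall's inequality gives $|\zeta_1-\sum c_j\alpha_j|\le C_l\Pi\varrho^{-p}$ in $W$. Put
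\[
\zeta^*=\sum c_j\alpha_j^*\in\mathcal E,\qquad\kappa=\sum|c_j|,\qquad X=M+\kappa .
\]
Together with \eqref{eq:scatter} we have shown
\begin{equation}\label{eq:close}
|\zeta^0-\zeta^*|\le C\eta X+C_l\,\Pi\,\varrho^{-p}\quad\text{in }W .
\end{equation}

\emph{Step 4: bounding $M$.} The function $h^0$ is even about $y=-r$ and odd about $y=m=-r+\frac12$. Thus $|\zeta^0|$ is invariant under reflection in all lines $y\in-r+\frac12\Z$. Let $t(y)$ be the distance from $y$ to $-r+\frac12\Z$. Because $m\le r$, the wall covers the whole range $-r<y<m$. Hence \eqref{eq:close} implies, for $|x-\xi'|\le\delta/2$ and all $y$,
\begin{gather*}
\log|\zeta^0|\le\log A+p\log^+\frac{\delta}{p\,t(y)},\\
A=C(\kappa+\eta M)+C_l\,\Pi\,(p/\delta)^p .
\end{gather*}
The average of $p\log^+(\delta/(pt))$ over any disc of radius $\delta/2$ is bounded by an absolute constant. Since $\log|\zeta^0|$ is subharmonic, $M\le CA$. For small $\eta$ this gives
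\begin{equation}\label{eq:X}
X\le C(\kappa+Y),\qquad Y=C_l\,\delta^{-p}\,\Pi .
\end{equation}

\emph{Step 5: bounding $\kappa$.} We may assume $Y<X$, as otherwise \eqref{eq:goal} holds. The holomorphic function $\zeta^0-\zeta^*$ is bounded by $CX$ on the strip $-r\le x\le\xi'$. By \eqref{eq:close} it is bounded by $C(\eta X+Y)$ on the boundary segment $x=\xi'$, $|y|\le r/2$. The two-constants theorem provides $\theta\in(0,1)$, depending only on $r$, with
\[
|(\zeta^0-\zeta^*)(iy)|\le CX^{1-\theta}(\eta X+Y)^\theta,\qquad0\le y\le2 .
\]
Now $\zeta^0(z+i)=-\zeta^0(z)$, whereas $\zeta^*(z+i)=\zeta^*(z)$. Adding the values at $iy$ and $iy+i$, we find the same bound for $|\zeta^*(iy)|$, $0\le y\le1$. It then holds for $\kappa$, by equivalence of norms on $\mathcal E$. With \eqref{eq:X} we obtain $X\le CX^{1-\theta}(\eta X+Y)^\theta$, that is, $X\le C(\eta X+Y)$. For $\eta$ small, independently of $l$ and $\delta$, this proves \eqref{eq:goal}.
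\end{proof}

\subsection{The iteration}
Fix $\eta$ as in Lemma~\ref{lem:linear}, with $\eta<\|\nabla v^*\|_{L^2(Q_r)}$. Given an admissible triple and $s$ as in that lemma, the triple $(\gamma+s,V+\epsilon tb,w+\epsilon u)$ solves \eqref{eq:w} if and only if
\[
Lu+tbw=\nabla\cdot(s\nabla v)+\nabla\cdot(s\nabla u)-\epsilon tbu .
\]
Since $\supp s\subset U$, \eqref{eq:adm} gives $\|\nabla\cdot(s\nabla v)\|_{H^6}\le C\|s\|_{C^8}$. By \eqref{eq:iso} and the contraction principle, for small $\|s\|_{C^8}$ there is a solution with $\int bu=0$ and
\begin{equation}\label{eq:newton}
\|u\|_{H^8}+|t|\le C\|s\|_{C^8},\qquad\|u-u_s\|_{H^8}\le C\|s\|_{C^8}^2 .
\end{equation}
It is smooth by elliptic regularity, and it changes $v$ to $v+u$.

Put $\delta_n=2^{-n}r/32$, $\xi_0=3r/4$ and $\xi_{n+1}=\xi_n+2\delta_n$, so that $\xi_n\uparrow7r/8$. Let $e_{n+1}=e_n^{5/4}$, and let $l_n$ be the largest integer $l\in[8,n+8]$ with
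\[
C_l\,\delta_n^{-l-11}\le e_n^{-1/4}.
\]
If $e_0$ is small, $l_n$ exists for every $n$, and $l_n\to\infty$. By Lemma~\ref{lem:start} we can start from an $\eta/2$-admissible triple at $\xi_0$ with defect at most $e_0$. This fixes $\epsilon$, on which none of our constants depends.

Suppose we have an $\eta$-admissible triple at $\xi_n$ with defect at most $e_n$. Lemma~\ref{lem:linear} with $\delta=\delta_n$, $l=l_n$ and $e'=e_n^{3/2}$ gives a correction $s^{(n)}$ with $\|s^{(n)}\|_{C^{l_n}}\le e_n^{3/4}$. By \eqref{eq:newton} the new triple has defect at most $Ce_n^{3/2}\le e_{n+1}$ at $\xi_{n+1}$, and the left side of \eqref{eq:adm} grows by at most $Ce_n^{3/4}$. For small $e_0$ the sum of these increments is below $\eta/2$, so the induction never stops.

The triples converge to a solution $(\gamma,V,w)$ of \eqref{eq:w} with $w\in H^8$, $w>0$ and $w^\sharp=0$ in $Q_{7r/8}$. The limit $V$ is a linear combination of $g$ and $b$. Because $l_n\to\infty$, the series $\gamma=1+\nu b+\sum s^{(n)}$ converges in every $C^l$. This remains true on $\R^2$ if $b$ and the $s^{(n)}$ are extended by zero outside $[-r,r]^2$. Extend $V$ in the same way and put
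\[
q=\frac{\Delta\sqrt\gamma}{\sqrt\gamma}+\frac V\gamma,\qquad\psi=\sqrt\gamma\,w .
\]
Then $q$ is smooth, even in each variable and supported in $[-r,r]^2$, and $Z(q)\subset\{(\pm7r/8,\pm r)\}$. The function $\psi$ is a positive Neumann solution of $-\Delta\psi+q\psi=0$ in $Q$. Up to translation and normalization it is $\psi_a$ for $a=(-d_{max},-d_{max})$, and $E_0=0$. By \eqref{eq:adm} and the choice of $\eta$, $\psi$ is not constant in $Q_r$. So alternative (i) holds.

Finally consider $\omega^\tau$ and place $\psi_{\omega_i^\tau}(\cdot-i)$ in each cell $\Lambda_i$. Neighbors are mirror images, except possibly across the line between two columns $i_1=2n-1$ and $i_1=2n$. There both traces are copies of $\psi(\bar r,\cdot)$, possibly reflected in $y$, and they agree because $w^\sharp(\bar r,\cdot)=0$. All normal derivatives vanish on the faces. We obtain a positive periodic solution at energy $E_0$, so $\omega^\tau$ is a minimizer. By Theorem~\ref{thm:unique} the set $Z(q)$ is not empty, and by symmetry it has four points. Theorem~\ref{thm:counter} is proved.

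\section{Sharp asymptotics for the integrated density of states}\label{sec4}

Now let the $\omega_i$ be i.i.d.\ with distribution $\mu$, assume alternative (i), and let $N(E)$ be the IDS of \eqref{eq:model}. We write $\varepsilon=E-E_0>0$. Let $\lambda_L^D$ and $\lambda_L^N$ be the lowest Dirichlet and Neumann eigenvalues of $H_\omega$ on $(\frac12,L+\frac12)^d$. For $L\in\N$ and $\varepsilon\le1$ one has the standard bounds \cite{CL}
\begin{equation}\label{eq:bracket}
L^{-d}\,\PP(\lambda_L^D<E)\le N(E)\le C\,\PP(\lambda_L^N\le E).
\end{equation}

\begin{theorem}\label{thm:lifshits}
Let $d\ge2$. If $d=2$, assume that $r<1/4$ or $Z(q)=\emptyset$.

(a) For every $\mu$ and small $\varepsilon$ we have $N(E)\le\exp(-\varepsilon^{-d/2}/C)$.

(b) Suppose that $\mu(\{a:|a-c|\le\delta\})\ge c_0\delta^\kappa$ for some $c_0>0$, $\kappa\ge0$ and all $c\in\cC$, $0<\delta\le1$. Then $N(E)\ge\exp(-C\varepsilon^{-d/2}(1+\kappa|\log\varepsilon|))$ for small $\varepsilon$, and hence
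\[
\lim_{E\downarrow E_0}\frac{\log(-\log N(E))}{\log(E-E_0)}=-\frac d2 .
\]
\end{theorem}

For real $u\in H^1(\Lambda_0)$ put
\[
\cQ_a(u)=\int_{\Lambda_0}|\nabla u|^2+(q(x-a)-E_0)u^2\ \ge0 .
\]
Moving the translation from $q$ to $u^2$ gives
\begin{equation}\label{eq:lip}
|\cQ_a(u)-\cQ_{a'}(u)|\le\|q\|_\infty|a-a'|\,\|\nabla(u^2)\|_{L^1}\le C|a-a'|\,\|u\|_{H^1}^2 .
\end{equation}
In particular, $E_0(a)$ and $\psi_a\in H^1$ depend continuously on $a$. The following reduction to corners comes from \cite{KLNS1}, where $q$ is smooth. We give a proof for bounded $q$.

\begin{lemma}\label{lem:corner}
If $c\in\cC$ is a corner nearest to $a$, then $\cQ_c\le C\cQ_a$, with $C$ independent of $a$.
\end{lemma}

\begin{proof}
Fix $k$ with $a_k\ne c_k$, and put $\ell=2d_{max}$ and $\theta=|a_k-c_k|/\ell$. The set $\Lambda_0\cap\{|x_k-a_k|>r\}$ consists of a slab $S_-$ of width $\theta\ell$ and a slab $S_+$ of width $(1-\theta)\ell$. Let $u^\pm$ arise from $\psi_a$ by deleting $S_\mp$ and stretching $S_\pm$ linearly to width $\ell$. Each $u^\pm$ is an $H^1$-function on a unit cube containing the potential, so the corresponding values $\cQ(u^\pm)$ are non-negative. A change of variables shows
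\begin{multline*}
\cQ_a(\psi_a)=(1-\theta)\cQ(u^+)+\theta\cQ(u^-)\\
+\big(1-(1-\theta)^2\big)\int_{S_+}|\partial_k\psi_a|^2+(1-\theta^2)\int_{S_-}|\partial_k\psi_a|^2 .
\end{multline*}
Thus $E_0(a)-E_0\ge\theta\int_{S_+}|\partial_k\psi_a|^2$. For $a$ near $c$ this integral is bounded away from zero by Lemma~\ref{lem:paste}(b). Using (i) and continuity away from the corners, we get $|a-c|\le C(E_0(a)-E_0)$ for all $a$. Hence $|a-c|\,\|u\|_{L^2}^2\le C\cQ_a(u)$. Since $\|u\|_{H^1}^2\le\cQ_a(u)+C\|u\|_{L^2}^2$, the claim follows from \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifshits}]
(a) As in \cite{KN}, the energy gain comes from neighbors whose ground states do not match. We treat the whole cube at once, where \cite{KN} cuts it into strips.

Let $L$ be even and let $u$ be a real $H^1$-function on the cube. Let $\cQ_i=\cQ_{\omega_i}(u(\cdot+i))$, and let $c_i$ be the corner nearest to $\omega_i$, with ties broken by a fixed rule. On $\Lambda_i$ decompose $u=m_i\psi_{c_i}(\cdot-i)+u_i^\perp$ orthogonally in $L^2$. The spectral gap in one cell and Lemma~\ref{lem:corner} give $\|u_i^\perp\|_{H^1}^2\le C\cQ_i$. For neighbors $i\sim j$ with common face $F$, the trace theorem then gives
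\[
\|m_i\psi_{c_i}(\cdot-i)-m_j\psi_{c_j}(\cdot-j)\|_{L^2(F)}^2\le C(\cQ_i+\cQ_j).
\]
By Lemma~\ref{lem:match} the two ground states are either equal or linearly independent on $F$, and they are independent if $c_i=c_j$. Only finitely many pairs occur. Therefore $|m_i-m_j|^2\le C(\cQ_i+\cQ_j)$ in all cases, and $m_i^2\le C(\cQ_i+\cQ_j)$ if $c_i=c_j$.

Let $J$ be the set of sites in the cube which have a neighbor in the cube with the same corner. Split the cube into $L^d/2$ disjoint pairs of neighbors. Independently of the others, each pair has equal corners with probability at least $2^{-d}$. So $|J|\ge2^{-d-2}L^d$ outside an event of probability at most $e^{-L^d/C}$. In that case the discrete Poincar\'e inequality gives
\[
\sum_im_i^2\le CL^2\sum_{i\sim j}|m_i-m_j|^2+C\sum_{i\in J}m_i^2\le CL^2\sum_i\cQ_i .
\]
Thus $\|u\|_{L^2}^2\le CL^2\sum_i\cQ_i$, which means $\lambda_L^N\ge E_0+1/(CL^2)$. Now use \eqref{eq:bracket} with $L$ close to a small multiple of $\varepsilon^{-1/2}$.

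(b) Let $\Psi$ be the periodic ground state of $H_{\omega^{min}}$. Take $u=\chi\Psi$, where $0\le\chi\le1$ vanishes on the boundary of the cube, equals $1$ on the concentric cube of half the size, and satisfies $|\nabla\chi|\le C/L$. For $\omega^{min}$ we have $\sum_i\cQ_i=\int|\nabla\chi|^2\Psi^2$. If $|\omega_i-\omega_i^{min}|\le\delta$ throughout the cube, then \eqref{eq:lip} gives $\lambda_L^D\le E_0+C(L^{-2}+\delta)$. This event has probability at least $(c_0\delta^\kappa)^{L^d}$. Apply \eqref{eq:bracket} with $\delta=L^{-2}$ and $L$ close to a large multiple of $\varepsilon^{-1/2}$.
\end{proof}

Our last result concerns $d=1$. Let $\rho$ be the ratio of the larger to the smaller of the two numbers $\psi_{d_{max}}(\pm\frac12)$. Then $\rho>1$ by Lemma~\ref{lem:paste}(a), or by \cite[Lemma~3.2]{BLS2}.

\begin{theorem}\label{thm:dyson}
If $d=1$ and $\mu=\frac12(\delta_{d_{max}}+\delta_{-d_{max}})$, then, as $\varepsilon\downarrow0$,
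\[
N(E_0+\varepsilon)=\frac{2\log^2\rho}{\log^2\varepsilon}\left(1+O\Big(\frac{\log|\log\varepsilon|}{|\log\varepsilon|}\Big)\right).
\]
\end{theorem}

This is a singularity of the type found by Dyson \cite{Dyson}. The comparison of zeros with up- and downcrossings of a random walk follows Kotowski and Vir\'ag \cite{KV}, who treat Jacobi matrices with random hopping. The walk itself is the one used in \cite{BLS2}.

\begin{proof}
Pasting multiples of the ground states of the cells gives a positive solution $\phi$ at energy $E_0$ on $[\frac12,\infty)$. On the cell $(n-\frac12,n+\frac12]$ it is comparable to $\rho^{S_n}$, where $S_n$ is a simple symmetric random walk whose $n$-th step is determined by $\omega_n$. Write the solution at energy $E$ with the same initial data as $\phi f$, and put $g=\phi^2f'$. Then
\[
f'=\phi^{-2}g,\qquad g'=-\varepsilon\phi^2f .
\]
Let $\frac12=x_0<x_1<\dots$ be the points at which $g$ and $f$ vanish alternately.

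For even $j$, normalize $f(x_j)=1$. On $[x_j,x_{j+1}]$ the function $f$ decreases to $0$, and $-f'(t)=\varepsilon\phi^{-2}(t)\int_{x_j}^t\phi^2f$. Integrating over $[y,x_{j+1}]$ and over $[x_j,x_{j+1}]$ gives, for $x_j<y<x_{j+1}$,
\begin{equation}\label{eq:phase}
\varepsilon\int_{x_j}^y\phi^2\int_y^{x_{j+1}}\phi^{-2}\ \le\ 1\ \le\ \varepsilon\iint_{x_j<s<t<x_{j+1}}\frac{\phi^2(s)}{\phi^2(t)}\,ds\,dt .
\end{equation}
The first inequality also holds with $x_{j+1}$ replaced by any earlier point beyond $y$, which shows that $x_{j+1}<\infty$ almost surely. For odd $j$ the same is true with $1/\phi$ and $-S$ in place of $\phi$ and $S$, as one sees by replacing $(f,g)$ by $(g,-\varepsilon f)$.

The index $n_j$ of the cell containing $x_j$ is a stopping time. For even $j$ let $T_k$ be the first $t$ with $\max_{0\le s\le t}(S_{n_j+s}-S_{n_j+t})=k$, and for odd $j$ use $-S$. This is the hitting time of $k$ for a reflected simple random walk. It is independent of the past at time $n_j$, with $\E T_k=k(k+1)$ and $\E T_k^2\le Ck^4$. Put $h=|\log\varepsilon|/(2\log\rho)$. The two inequalities in \eqref{eq:phase} give
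\[
\min(T_{k_-},h^3)\le n_{j+1}-n_j\le T_{k_+},
\]
where $k_+=\lceil h+C\rceil$ and $k_-=\lfloor h-C\log h\rfloor$ with $C$ large. Indeed, failure of the upper bound would force $\varepsilon\rho^{2k_+}\le C'$, and failure of the lower bound would force $1\le C'\varepsilon h^6\rho^{2k_-}$.

Since $\E(T_{k_-}-h^3)_+\le h^{-3}\E T_{k_-}^2=O(h)$, the conditional mean of $n_{j+1}-n_j$ is $h^2+O(h\log h)$, uniformly in $j$ and in the past. Its second moment is bounded uniformly in $j$. By the strong law for martingales, all limit points of $n_j/j$ are almost surely $h^2+O(h\log h)$. Oscillation theory identifies $N(E)$ with the density of zeros of $f$, so $N(E)=\lim_j j/(2n_j)$. This is the assertion.
\end{proof}

\section{Concluding remarks}\label{sec5}

(i) The threshold $r=1/4$ is shown to be sharp only for $d=2$, because Step~3 of Lemma~\ref{lem:linear} uses holomorphic functions. For $d\ge3$ we do not know whether uniqueness can fail when $r\ge1/4$ and $\mathcal H^{d-2}(Z(q))>0$. By Theorem~\ref{thm:lifshits}, such a failure would not change the Lifshits exponent.

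(ii) The potentials of Theorem~\ref{thm:counter} have $E_0=0$ and therefore change sign. We have not decided whether there are sign-definite examples.

(iii) For $d=2$, $r\ge1/4$ and $Z(q)\ne\emptyset$, the proof of Lemma~\ref{lem:match}(b) leaves one possibility open, namely \eqref{eq:match} with $R=-I$ and $\lambda\ne1$. Theorem~\ref{thm:lifshits} holds for every $q$ in alternative (i) for which this does not occur. We do not know whether it can occur.

\begin{thebibliography}{99}

\bibitem{BLS1} J.~Baker, M.~Loss and G.~Stolz, \emph{Minimizing the ground state energy of an electron in a randomly deformed lattice}, Comm. Math. Phys. {\bf 283} (2008), 397--415

\bibitem{BLS2} J.~Baker, M.~Loss and G.~Stolz, \emph{Low energy properties of the random displacement model}, J. Funct. Anal. {\bf 256} (2009), 2725--2740, arXiv:0808.0670

\bibitem{CL} R.~Carmona and J.~Lacroix, \emph{Spectral Theory of Random Schr\"odinger Operators}, Birkh\"auser, 1990

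\bibitem{Corvino} J.~Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. {\bf 214} (2000), 137--189

\bibitem{Dyson} F.~J.~Dyson, \emph{The dynamics of a disordered linear chain}, Phys. Rev. {\bf 92} (1953), 1331--1338

\bibitem{KLNS1} F.~Klopp, M.~Loss, S.~Nakamura and G.~Stolz, \emph{Localization for the random displacement model}, Duke Math. J. {\bf 161} (2012), 587--621, arXiv:1007.2483

\bibitem{KLNS2} F.~Klopp, M.~Loss, S.~Nakamura and G.~Stolz, \emph{Understanding the random displacement model: from ground-state properties to localization}, arXiv:1107.0386

\bibitem{KN} F.~Klopp and S.~Nakamura, \emph{Lifshitz tails for generalized alloy-type random Schr\"odinger operators}, Anal. PDE {\bf 3} (2010), 409--426, arXiv:0903.2105

\bibitem{KV} M.~Kotowski and B.~Vir\'ag, \emph{Dyson's spike for random Schroedinger operators and Novikov--Shubin invariants of groups}, Comm. Math. Phys. {\bf 352} (2017), 905--933, arXiv:1602.06626

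\bibitem{Lax} P.~D.~Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. {\bf 9} (1956), 747--766

\bibitem{NS} R.~Nichols and G.~Stolz, \emph{Spectral properties of the discrete random displacement model}, J. Spectr. Theory {\bf 1} (2011), 123--153

\end{thebibliography}
\end{document}
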